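# A short proof of completeness for free short-circuit logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free short-circuit logic describes the connectives `&&` and `||` when every atom may have a side effect. Its completeness theorem says that ten equations derive every identity between closed terms with the same evaluation tree. The known proofs construct unique normal forms and then invert the evaluation map on them. We give a direct, self-contained proof by induction on the size of the tree. The main step is an analogue for trees of Levi's lemma on words. As a supplement, we show that the axioms are ω-complete whenever there is at least one atom.

## 1. Introduction

### The theorem

Fix any set $A$ of atoms. *Closed terms* are built from atoms and the constants $\mathsf T,\mathsf F$ using $\neg$ and the short-circuit connectives $\wedge,\vee$. The system EqFSCL consists of the following axioms.

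$$
\begin{array}{llll}
(\mathrm A1)& \mathsf F=\neg\mathsf T & (\mathrm A6)& \mathsf F\wedge x=\mathsf F\\
(\mathrm A2)& x\vee y=\neg(\neg x\wedge\neg y)\quad & (\mathrm A7)& (x\wedge y)\wedge z=x\wedge(y\wedge z)\\
(\mathrm A3)& \neg\neg x=x & (\mathrm A8)& x\wedge\mathsf F=\neg x\wedge\mathsf F\\
(\mathrm A4)& \mathsf T\wedge x=x & (\mathrm A9)& (x\wedge\mathsf F)\vee y=(x\vee\mathsf T)\wedge y\\
(\mathrm A5)& x\wedge\mathsf T=x & (\mathrm A10)& (x\wedge y)\vee(z\wedge\mathsf F)=(x\vee(z\wedge\mathsf F))\wedge(y\vee(z\wedge\mathsf F))
\end{array}
$$

Write $x[y,z]$ for Hoare's conditional $y\triangleleft x\triangleright z$, read "if $x$ then $y$ else $z$" [3]. *Free short-circuit logic*, FSCL, consists of the conditional-free equations that follow from the four laws of proposition algebra [1],

$$
\mathsf T[y,z]=y,\qquad \mathsf F[y,z]=z,\qquad x[\mathsf T,\mathsf F]=x,\qquad x[y,z][u,v]=x\big[y[u,v],\,z[u,v]\big], \tag{CP}
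$$

together with the definitions

$$
\neg x=x[\mathsf F,\mathsf T],\qquad x\wedge y=x[y,\mathsf F],\qquad x\vee y=\neg(\neg x\wedge\neg y). \tag{D}
$$

A *tree* is a leaf $\mathsf T$ or $\mathsf F$, or has the form $a(X,Y)$ with $a\in A$ and $X,Y$ trees. Its size $|X|$ is its number of nodes. Let $X[Y,Z]$ be the result of replacing every $\mathsf T$-leaf of $X$ by $Y$ and every $\mathsf F$-leaf by $Z$.

Define the connectives on trees by (D). Thus $\neg$ swaps the leaf labels, $X\wedge Y$ replaces the $\mathsf T$-leaves of $X$ by $Y$, and $X\vee Y$ replaces the $\mathsf F$-leaves of $X$ by $Y$. The *evaluation tree* $se(P)$ of a closed term $P$ is its value when each atom $a$ is interpreted as $a(\mathsf T,\mathsf F)$.

**Theorem.** For closed terms $P$ and $Q$, the following are equivalent:

1. $\mathrm{EqFSCL}\vdash P=Q$;
2. $\mathrm{FSCL}\vdash P=Q$;
3. $se(P)=se(Q)$.

### Previous work

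The implication 2 ⇒ 1 is the main result of Bergstra, Ponse and Staudt [2, Theorem 2]. Its substance is 3 ⇒ 1, whose proof comes from Staudt's thesis [7]. Ponse and Staudt [5] gave a journal version of that proof, together with an equivalent independent set of axioms. I know of no other line of proof.

As presented in [2], the argument has three stages.

- It defines normal forms by a grammar with seven categories. It reaches them through seven recursive functions with 34 defining clauses, which are verified against the axioms.
- It introduces six notions of tree decomposition and proves two unique decomposition theorems.
- It defines five more functions to invert $se$ on normal forms, and verifies them.

### What is new

The proof below uses no normal form for general terms, no unique decomposition theorem, and no inverse of $se$ on trees with both kinds of leaves. Instead, it compares two *arbitrary* decompositions of one tree.

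The model is Levi's lemma [4]: if words satisfy $uv=xy$ and $|v|\le|y|$, then $u=xz$ and $y=zv$ for some word $z$. Lemma 2 is a version for trees that covers both connectives at once. It reduces an identity to two identities with smaller trees and one rebracketing.

Several ingredients come from [2, 7]: evaluation trees, their division into three kinds, the idea of cutting a tree along copies of a subtree, the terms called $\tau(X)$ and literal forms below, and identity (d), which is dual to [2, Lemma 1]. Everything needed about them is proved here.

The proof of the theorem occupies Sections 2–5. Section 6 is a supplement that settles the ω-completeness question raised in [2].

## 2. The easy implications, and conventions

**1 ⇒ 2.** From (CP) and (D) we get $(\neg x)[y,z]=x[z,y]$. Hence $\neg\neg x=x$ and $x\vee y=x[\mathsf T,y]$, and (A1)–(A6) are immediate. The two sides of (A7), (A8), (A9) and (A10) both reduce to, respectively,

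$$
x[y[z,\mathsf F],\mathsf F],\qquad x[\mathsf F,\mathsf F],\qquad x[y,y],\qquad x[y[\mathsf T,n],n]\ \text{ with } n=z[\mathsf F,\mathsf F].
$$

**2 ⇒ 3.** Trees satisfy (D) and the first two laws of (CP) by definition. They satisfy the other two laws by induction on the tree substituted for $x$.

It remains to prove 3 ⇒ 1. Until Section 6, "term" means closed term. Write $P\approx Q$ for $\mathrm{EqFSCL}\vdash P=Q$. We have just shown that $\approx$ preserves evaluation trees.

Axioms (A1)–(A3) give De Morgan's laws. Hence they give the dual (A$n'$) of each axiom (A$n$), obtained by exchanging $\wedge$ with $\vee$ and $\mathsf T$ with $\mathsf F$. We use (A1)–(A7) and their duals without comment. By (A1) and (A2), inductions on terms need only treat atoms, $\mathsf T$, $\neg$ and $\wedge$.

A tree is *positive* if all its leaves are $\mathsf T$, *negative* if all are $\mathsf F$, and *mixed* otherwise. A term has the same kind as its tree. A conjunction is positive exactly when both arguments are positive, and negative exactly when at least one is negative.

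The symbols $\circ$ and $\bullet$ range over $\{\wedge,\vee\}$. In $X\circ Y$, call the leaves of $X$ that are replaced by $Y$ *active*. If there is no active leaf, then $X\circ Y=X$ and all its leaves have the same label. Therefore:

$$
\text{if } X\circ Y \text{ is mixed, then } X \text{ has an active leaf.} \tag{1}
$$

## 3. Two lemmas on trees

**Lemma 1.** Every subtree of $se(P)$ is the evaluation tree of some term.

*Proof.* Use induction on $P$. The claim is clear for atoms and $\mathsf T$. A subtree of $\neg X$ has the form $\neg X'$ with $X'$ a subtree of $X$. A subtree of $X\wedge Y$ is a subtree of $Y$ or has the form $X'\wedge Y$ with $X'$ a subtree of $X$. ∎

**Lemma 2 (overlap).** Suppose that $U\wedge V=X\circ Y$ is a mixed tree, that $V$ and $Y$ are mixed, and that $|V|\le|Y|$. Then $U$ has a subtree $Z$ such that

$$
U=X\circ Z\qquad\text{and}\qquad Y=Z\wedge V.
$$

Moreover, if $\circ$ is $\vee$, then $X$ is negative.

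*Proof.* Let $\rho$ replace every occurrence of the subtree $V$ by $\mathsf T$. That is, $\rho$ fixes leaves, $\rho(V)=\mathsf T$, and $\rho(a(S_1,S_2))=a(\rho(S_1),\rho(S_2))$ whenever $a(S_1,S_2)\ne V$. We claim that

$$
\rho(S\bullet M)=S\bullet\rho(M)\qquad\text{for all trees } S,M \text{ with } |M|\ge|V|. \tag{2}
$$

If $S$ is a leaf, then both sides are $\rho(M)$ or both are $S$. If $S=a(S_1,S_2)$, then $S\bullet M=a(S_1\bullet M,\,S_2\bullet M)$. This tree is not $V$: it is larger than $M$ if $S$ has an active leaf, and it is not mixed otherwise. So (2) follows by induction on $S$.

Put $Z=\rho(Y)$. Applying (2) twice gives

$$
U=U\wedge\rho(V)=\rho(U\wedge V)=\rho(X\circ Y)=X\circ Z.
$$

By (1), $X$ has an active leaf, so $Z$ is a subtree of $U$. The hypothesis now reads $(X\circ Z)\wedge V=X\circ Y$, that is,

$$
\begin{aligned}
X[Z\wedge V,\ \mathsf F]&=X[Y,\mathsf F] &&\text{if } \circ \text{ is } \wedge,\\
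X[V,\ Z\wedge V]&=X[\mathsf T,Y] &&\text{if } \circ \text{ is } \vee.
\end{aligned}
$$

Compare the two sides at the positions of the leaves of $X$. An active leaf gives $Z\wedge V=Y$. In the second case a $\mathsf T$-leaf would give $V=\mathsf T$, which is impossible, so $X$ is negative. ∎

## 4. Positive and negative terms

**Lemma 3.** If $t$ is a positive term, then $t\approx t\vee\mathsf T$. If $f$ is a negative term, then $f\approx f\wedge\mathsf F$.

*Proof.* We prove both claims by induction on the term. Atoms are mixed, $\mathsf T\approx\mathsf T\vee\mathsf T$, and negation exchanges the two claims.

If $P\wedge Q$ is negative, then $P$ or $Q$ is negative. If $Q$ is, the claim follows from $Q\approx Q\wedge\mathsf F$. If $P$ is, then

$$
P\wedge Q\approx P\wedge\mathsf F\wedge Q\approx P\wedge\mathsf F\wedge Q\wedge\mathsf F\approx P\wedge Q\wedge\mathsf F.
$$

If $P\wedge Q$ is positive, then so are $P$ and $Q$. By (A9),

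$$
P\wedge Q\approx(P\vee\mathsf T)\wedge Q\approx(P\wedge\mathsf F)\vee Q,
$$

and the claim follows from $Q\approx Q\vee\mathsf T$. ∎

Consequently, for positive $t$, negative $f$ and arbitrary terms $x,y$:

$$
\begin{array}{ll}
\text{(a)}& t\vee x\approx t,\\
\text{(b)}& (f\vee x)\wedge y\approx f\vee(x\wedge y),\\
\text{(c)}& (x\vee y)\wedge t\approx(x\wedge t)\vee(y\wedge t),\\
\text{(d)}& (x\wedge y)\vee t\approx(\neg x\wedge t)\vee y\vee t.
\end{array}
$$

To see this, replace $t$ by $t\vee\mathsf T$ and $f$ by $f\wedge\mathsf F$. Then (a) follows from (A6′). By (A9), both sides of (b) are provably equal to $(f\vee\mathsf T)\wedge x\wedge y$. Identity (c) is an instance of (A10′).

For (d), two uses of (A8′) give

$$
x\vee t\approx x\vee t\vee\mathsf T\approx x\vee\neg t\vee\mathsf T\approx\neg(x\vee\neg t)\vee\mathsf T\approx(\neg x\wedge t)\vee\mathsf T.
$$

Applying this identity, then (c), then this identity in reverse, we obtain

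$$
(x\wedge y)\vee t\approx((\neg x\vee\neg y)\wedge t)\vee\mathsf T\approx(\neg x\wedge t)\vee(\neg y\wedge t)\vee\mathsf T\approx(\neg x\wedge t)\vee y\vee t.
$$

**Lemma 4.** If $se(P)=se(Q)$ and this tree is not mixed, then $P\approx Q$.

*Proof.* Negating both terms if necessary, we may assume that they are positive.

For positive terms $u,v$ and any term $x$, put $\langle x,u,v\rangle=(x\wedge u)\vee v$. This term is positive, and it behaves like a conditional:

$$
\langle\mathsf T,u,v\rangle\approx u,\qquad
\langle x,u,v\rangle\approx\langle\neg x,v,u\rangle,\qquad
\langle x\wedge y,u,v\rangle\approx\langle x,\langle y,u,v\rangle,v\rangle. \tag{3}
$$

The first identity is (a). The second is (d) followed by (a). For the third, (d) gives

$$
(x\wedge y\wedge u)\vee v\approx(\neg x\wedge v)\vee(y\wedge u)\vee v\approx\langle\neg x,v,\langle y,u,v\rangle\rangle,
$$

and we apply the second identity.

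Assign a positive term to each positive tree by $\tau(\mathsf T)=\mathsf T$ and $\tau(a(X,Y))=\langle a,\tau(X),\tau(Y)\rangle$. For every term $R$ and all positive trees $X,Y$,

$$
\langle R,\tau(X),\tau(Y)\rangle\approx\tau\big(se(R)[X,Y]\big).
$$

This follows by induction on $R$. For atoms it is the definition of $\tau$. The cases $\mathsf T$, $\neg$ and $\wedge$ follow from (3) and the matching identities on trees:

$$
\mathsf T[X,Y]=X,\qquad(\neg S)[X,Y]=S[Y,X],\qquad(S\wedge S')[X,Y]=S[S'[X,Y],Y].
$$

Taking $X=Y=\mathsf T$ and using Lemma 3, we get $P\approx\langle P,\mathsf T,\mathsf T\rangle\approx\tau(se(P))$. Likewise $Q\approx\tau(se(Q))$, so $P\approx Q$. ∎

## 5. Mixed terms and completeness

We only need to control the outermost shape of a mixed term.

- A *literal form* is a term $(\ell\wedge t)\vee f$, where $\ell$ is $a$ or $\neg a$ for an atom $a$, $t$ is positive and $f$ is negative. Its tree is $a(se(t),se(f))$ or $a(se(f),se(t))$, respectively. This tree has no proper mixed subtree, and it determines $\ell$, $se(t)$ and $se(f)$.
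- A *split form* is a mixed term $P_1\circ P_2$ in which $P_2$ is mixed and $se(P_1)$ is not a leaf. By (1), its tree has $se(P_2)$ as a proper mixed subtree, and is larger than both $se(P_1)$ and $se(P_2)$.

**Lemma 5.** Every mixed term is provably equal to a literal form or a split form.

*Proof.* Use induction on the term. For an atom, $a\approx(a\wedge\mathsf T)\vee\mathsf F$.

De Morgan's laws turn the negation of a split form into a split form. For the negation of a literal form, (c) gives

$$
\neg((\ell\wedge t)\vee f)\approx(\neg\ell\vee\neg t)\wedge\neg f\approx(\neg\ell\wedge\neg f)\vee(\neg t\wedge\neg f).
$$

This is a literal form, after cancelling a double negation if necessary.

Now let $P\wedge Q$ be mixed, so that neither argument is negative.

Suppose first that $Q$ is mixed. Then $P\wedge Q$ is a split form unless $se(P)=\mathsf T$. In that case $P\approx\mathsf T$ by Lemma 4, so $P\wedge Q\approx Q$ and the induction hypothesis applies.

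Suppose instead that $Q$ is positive. Then $P$ is mixed, and by induction we may take it to be a literal or split form. By (c) and associativity, conjunction with $Q$ preserves each form:

$$
\begin{aligned}
((\ell\wedge t)\vee f)\wedge Q&\approx(\ell\wedge(t\wedge Q))\vee(f\wedge Q),\\
(P_1\wedge P_2)\wedge Q&\approx P_1\wedge(P_2\wedge Q),\\
(P_1\vee P_2)\wedge Q&\approx(P_1\wedge Q)\vee(P_2\wedge Q).
\end{aligned}
$$

This completes the induction. ∎

**Proof of 3 ⇒ 1.** Let $se(P)=se(Q)=W$. We use induction on $|W|$. By Lemma 4 we may assume that $W$ is mixed. By Lemma 5 we may assume that each of $P$ and $Q$ is a literal form or a split form.

If $W$ has no proper mixed subtree, then both are literal forms. They have the same literal, and their corresponding positive and negative parts have the same trees. Lemma 4 gives $P\approx Q$.

Otherwise both are split forms, say $P=P_1\circ P_2$ and $Q=Q_1\bullet Q_2$. By symmetry, assume $|se(Q_2)|\le|se(P_2)|$. We may also assume that $\bullet$ is $\wedge$. If it is not, negate both terms and apply De Morgan's laws, which preserves split forms and all tree sizes.

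Apply Lemma 2 to $se(Q_1)\wedge se(Q_2)=se(P_1)\circ se(P_2)$. By Lemma 1, the resulting subtree $Z$ of $se(Q_1)$ is $se(R)$ for some term $R$. Thus

$$
se(Q_1)=se(P_1\circ R)\qquad\text{and}\qquad se(P_2)=se(R\wedge Q_2).
$$

Both trees are smaller than $W$. By induction, $Q_1\approx P_1\circ R$ and $P_2\approx R\wedge Q_2$. Therefore

$$
Q\approx(P_1\circ R)\wedge Q_2\approx P_1\circ(R\wedge Q_2)\approx P.
$$

If $\circ$ is $\wedge$, the middle step is associativity. If $\circ$ is $\vee$, then $P_1$ is negative by Lemma 2, and the middle step is (b). This proves the theorem. ∎

## 6. Supplement: open terms and ω-completeness

The theorem holds for every set of atoms, and none of the axioms mentions an atom. It therefore also holds for open terms, with $se$ treating variables as additional atoms.

An axiom system is *ω-complete* if it derives every equation all of whose closed instances it derives. The question whether EqFSCL is ω-complete is raised in [2], where it is noted that the answer is negative for $A=\emptyset$. Regenboog [6] proved ω-completeness of (CP) when there are at least two atoms.

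**Corollary.** If $A\neq\emptyset$, then EqFSCL is ω-complete.

*Proof.* Suppose that an equation $s=s'$ in the variables $x_1,\dots,x_n$ is not derivable. Then $se(s)\ne se(s')$. Let $N$ bound the depth of both trees. Fix $a\in A$, put $b=a\vee\mathsf T$ and $c=a\vee b$, and define a closed substitution by

$$
\sigma(x_i)=b\wedge\underbrace{c\wedge\dots\wedge c}_{N+i}\wedge\, b\wedge a.
$$

Each tree $C_i=se(\sigma(x_i))$ is mixed. Define a map $h$ on trees that fixes leaves and satisfies

$$
h(e(X,Y))=e(h(X),h(Y))\quad(e\in A),\qquad h(x_i(X,Y))=C_i[h(X),h(Y)].
$$

Induction on $X$ gives $h(X[Y,Z])=h(X)[h(Y),h(Z)]$. Hence $se(\sigma(r))=h(se(r))$ for every term $r$ in these variables. It suffices to show that $h$ is injective on trees of depth at most $N$, since then $\sigma(s)=\sigma(s')$ is not derivable.

Call a tree *balanced* if it is a leaf or its two immediate subtrees are equal. For a tree $S$ that is not a leaf, let $d(S)$ be the least $k\ge1$ such that the subtree reached by $k$ left steps is balanced. For every tree $S$, the tree $se(b)\wedge S=a(S,S)$ is balanced, while $se(c)\wedge S=a(S,a(S,S))$ is not.

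Let $W$ have depth at most $N$.

- $W$ is a leaf exactly when $h(W)$ is, and then $h(W)=W$.
- If the root of $W$ is $x_i$, then $h(W)$ is balanced and $d(h(W))=N+i+1$.
- If the root of $W$ is an atom, then $h(W)$ has the same root and $d(h(W))\le N$. Indeed, the leftmost branch of $W$ reaches its first leaf or variable within $N$ steps, and the image of the subtree there is balanced.

So $h(W)$ determines the root label of $W$. It then determines the images of the two immediate subtrees of $W$, because each $C_i$ has both kinds of leaves. By induction on depth, $h(W)$ determines $W$. ∎
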